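\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}

\title[A mean value proof of $C^1$ and $C^2$ estimates]{A mean value proof of the $C^1$ and $C^2$ estimates for elliptic operators with coefficients of Dini mean oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dong, Escauriaza, and Kim on $C^1$ regularity up to the boundary for divergence form elliptic equations with coefficients of Dini mean oscillation. Testing the equation against one explicit function shows that suitable averages of the gradient converge uniformly. The proof needs no weak type-$(1,1)$ estimate, $L^p$ theory, or Campanato iteration, and it treats interior and boundary points together. It applies also to non-divergence form equations and their adjoints.
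\end{abstract}
\maketitle

\section{Introduction and main results}

On a bounded domain $\Omega\subset\bR^n$, $n\ge2$, consider the operator
\begin{equation}\label{op-d}
Lu=\dv(\bA Du+\vec bu)+\vec c\cdot Du+du .
\end{equation}
The matrix $\bA=(a^{ij})$ need not be symmetric. For some constants $0<\lambda\le\Lambda$ it satisfies
\begin{equation}\label{ell}
\bA(x)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |\bA(x)\xi|\le\Lambda|\xi|\qquad(x\in\Omega,\ \xi\in\bR^n).
\end{equation}
Write $\Omega(x,r)=\Omega\cap B(x,r)$, and let $\bar h_E$ be the average of $h$ over $E$. A function $h$ has \emph{Dini mean oscillation} in $\Omega$, abbreviated $h\in\mathrm{DMO}(\Omega)$, if
\[
\int_0^1\frac{\omega_h(r)}r\,dr<\infty,\qquad\text{where}\quad
\omega_h(r)=\sup_{x\in\overline\Omega}\fint_{\Omega(x,r)}|h-\bar h_{\Omega(x,r)}| .
\]

Answering a question of Li \cite{Li}, Dong and Kim \cite{DK} obtained interior $C^1$ and $C^2$ estimates under this condition. Dong, Escauriaza, and Kim \cite{DEK} extended them to the boundary and allowed lower order terms. The difficulty is that the error made by freezing the coefficients is summable over scales only in $L^1$, where the Calder\'on--Zygmund estimates fail. One cannot pass to a larger exponent, since the corresponding $L^p$ condition is strictly stronger for each $p>1$ \cite[Appendix~A]{DKL}. The proof in \cite{DEK} combines weak type-$(1,1)$ estimates with a Campanato iteration in $L^p$, $0<p<1$. It then patches interior and boundary decay estimates, and it handles lower order terms by the global $W^{1,p}$ theory. The purpose of this note is to prove the same theorem without any of these steps.

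\begin{definition}
We say that $\partial\Omega$ is $C^{k,Dini}$ if, near each boundary point and after a rigid motion, $\Omega$ is the region $x_n>\gamma(x')$, where $\gamma\in C^k$ and $D^k\gamma$ has a modulus of continuity $\varrho$ with $\int_0^1\varrho(t)\,dt/t<\infty$.
\end{definition}

The following is the main theorem of \cite{DEK}.

\begin{theorem}\label{thm-d}
Suppose that $\partial\Omega$ is $C^{1,Dini}$, that \eqref{ell} holds, that $\bA,\vec b,\vec g\in\mathrm{DMO}(\Omega)$, and that $\vec c,d,f\in L^q(\Omega)$ for some $q>n$. Then every weak solution $u\in W^{1,2}_0(\Omega)$ of $Lu=\dv\vec g+f$ belongs to $C^1(\overline\Omega)$.
\end{theorem}

The idea is to follow an average of $Du$ through the scales, and not its oscillation. Let $m_r(x)$ be a smooth average of $Du$ over an ellipsoid of size $r$ adapted to $\bar\bA_{\Omega(x,r)}$. Near a flat boundary we first reflect $u$ oddly. For a homogeneous equation with constant coefficients, $m_r(x)$ is independent of $r$ by the mean value property. In general, $m_{r/2}-m_r$ is controlled by the freezing error integrated against a function of size $r^{-n}$. An $L^1$ bound on the error is therefore enough, and the Dini condition makes these differences summable. A modulus of continuity for $Du$ is given in Remark~\ref{rmk-mod}.

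The method also gives the two companion theorems of \cite{DEK}. They concern
\[
\cL u=a^{ij}D_{ij}u+\vec b\cdot Du+cu,
\]
where $\bA$ is symmetric and satisfies \eqref{ell}. Repeated indices are summed.

\begin{theorem}\label{thm-nd}
Suppose that $\partial\Omega$ is $C^{2,Dini}$ and $\bA,\vec b,c,g\in\mathrm{DMO}(\Omega)$. Then every strong solution $u\in W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$ of $\cL u=g$ belongs to $C^2(\overline\Omega)$.
\end{theorem}

\begin{theorem}\label{thm-adj}
Suppose that $\partial\Omega$ is $C^{1,1}$, with outer unit normal $\nu$. Let $\bA$ and $\mathbf g=(g^{ij})$ belong to $\mathrm{DMO}(\Omega)$, and let $\vec b\in L^q(\Omega)$, $c\in L^{q/2}(\Omega)\cap L^2(\Omega)$, $f\in L^s(\Omega)$, and $\psi\in C(\partial\Omega)$, where $q>n$ and $s>n/2$. If $u\in L^2(\Omega)$ satisfies
\begin{equation}\label{adj}
\int_\Omega u\,\cL v=\int_\Omega (g^{ij}D_{ij}v+fv)+\int_{\partial\Omega}\psi\,\bA Dv\cdot\nu
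\end{equation}
for all $v\in W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$, then $u\in C(\overline\Omega)$.
\end{theorem}

The requirement $c\in L^2$ in Theorem~\ref{thm-adj} is not written in \cite{DEK}. It is automatic for $n\ge4$. For $n\le3$ we add it so that the left side of \eqref{adj} is defined for every $u\in L^2$. Continuous data $\psi$ are handled directly, without the normalized adjoint solutions and the Harnack inequality used in \cite{DEK}.

Several ingredients come from earlier work. From \cite{DK,DEK} we take the freezing of the coefficients at their averages, and the pairing of their $L^1$ oscillation with a supremum norm that is later absorbed. Trudinger \cite{Tr} derived the Schauder estimates from mollification and mean value inequalities. Nguyen \cite{Ng} bounds a freezing error by testing against a Lipschitz function, in the setting of $L^2$ mean oscillation. The closest computation we know is in Dong, Kim, and Lee \cite[Lemma~3.3]{DKL}. They build a Gaussian kernel from dyadic averages of $\bA$ and sum its errors in $L^1$, in order to bound from below a fundamental solution supplied by the existing regularity theory. The reflection below is the classical method of images.

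Section~\ref{sec-pre} contains three elementary lemmas, and Section~\ref{sec-d} completes the proof of Theorem~\ref{thm-d}. The last two subsections are needed only for Theorems~\ref{thm-nd} and~\ref{thm-adj}. Our kernel is specific to scalar equations, whereas the method of \cite{DEK} extends to systems. The weak type-$(1,1)$ theorems of that paper are separate results and are not considered here.

\section{Proof of Theorems \ref{thm-d}, \ref{thm-nd}, and \ref{thm-adj}}

Let $H=\{x_n>0\}$ and $T=\partial H$. For any $x\in\overline H$, put
\[
B^+(x,r)=B(x,r)\cap H,\qquad T(x,r)=B(x,r)\cap T.
\]
We work near a point $x_0$, which is $0$ in the boundary case and $7e_n$ in the interior case. Write $U_\rho=B^+(x_0,\rho)$ and $T_\rho=T(x_0,\rho)$ for $\rho\le6$; in the interior case $T_\rho$ is empty. Fix a smooth domain $G$ with $U_4\subset G\subset U_5$, and let $X=W^{2,2}(G)\cap W^{1,2}_0(G)$. Constants implicit in $\lesssim$ never depend on the solution, the point $x$, or the radius $r$. We may assume $q<\infty$.

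From elliptic theory we use only two facts about \emph{smooth} coefficients; see \cite[\S\S8.2--8.4]{GT}.
\begin{itemize}
\item[(F1)] If $\bA\in C^\infty(\overline G)$ satisfies \eqref{ell}, then $\dv(\bA D\,\cdot)$ is an isomorphism from $W^{1,2}_0(G)$ onto $W^{-1,2}(G)$, and from $X$ onto $L^2(G)$.
\item[(F2)] Suppose that an elliptic equation in divergence form has coefficients and data in $C^\infty(\overline G)$. Then a $W^{1,2}$ weak solution in $U_{7/2}$ that vanishes on $T_{7/2}$ belongs to $C^\infty(\overline U_3)$.
\end{itemize}

\subsection{Preliminary lemmas}\label{sec-pre}

The first lemma is well known. Its continuity assertion goes back to Spanne \cite{Sp}.

\begin{lemma}\label{lem-dmo}
Let $U$ be a bounded Lipschitz domain and $h\in\mathrm{DMO}(U)$. For $x\in\overline U$ and $0<r\le1$,
\[
|\bar h_{U(x,r/2)}-\bar h_{U(x,r)}|\lesssim\omega_h(r),\qquad
\sum_{j\ge0}\omega_h(2^{-j}r)\lesssim\int_0^{2r}\frac{\omega_h(t)}t\,dt,
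\]
and $h$ has a representative in $C(\overline U)$. The class $\mathrm{DMO}$ is preserved under products, and under composition with a bi-Lipschitz map from a Lipschitz domain into $U$.
\end{lemma}

\begin{proof}
For $E\subset F$ and any constant $a$,
\begin{equation}\label{osc}
\fint_E|h-\bar h_E|\le2\fint_E|h-a|\le\frac{2|F|}{|E|}\fint_F|h-a| .
\end{equation}
Take $a=\bar h_F$ and recall that $|U(x,r)|$ is comparable to $r^n$. We obtain the first inequality, and also $\omega_h(r)\lesssim\omega_h(t)$ for $r\le t\le2r$, which implies the second. Hence the continuous functions $x\mapsto\bar h_{U(x,2^{-j})}$ converge uniformly, and their limit is $h$ a.e. In the same way, $\omega_{h\circ\Psi}(r)\lesssim\omega_h(Cr)$ if $\Psi$ is bi-Lipschitz. For a product, take $a$ to be the product of the averages to get
\begin{equation}\label{prod}
\fint_E|hk-\overline{hk}_E|\le2\|h\|_{L^\infty(E)}\fint_E|k-\bar k_E|+2\|k\|_{L^\infty(E)}\fint_E|h-\bar h_E| .
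\end{equation}
This proves the lemma.
\end{proof}

We now define the averages. Fix a radial $\varphi\in C_c^\infty(B(0,\Lambda^{-1/2}))$ with $\int\varphi=1$. Let $\theta$ be the Newtonian potential of $2^n\varphi(2\,\cdot)-\varphi$, so that
\begin{equation}\label{theta}
\Delta\theta=2^n\varphi(2\,\cdot)-\varphi .
\end{equation}
The right side is radial and has integral zero. By the mean value property of the fundamental solution, $\theta$ is therefore also a radial function in $C_c^\infty(B(0,\Lambda^{-1/2}))$.

Let $\bS$ be the compact convex set of symmetric matrices with eigenvalues in $[\lambda,\Lambda]$. For $S\in\bS$ define the reflection
\[
Ry=R_Sy=y-\frac{2y_n}{S^{nn}}\,Se_n .
\]
It fixes $T$, reverses the sign of $y_n$, and satisfies $R^2=I$ and $RSR^{\mathsf T}=S$. Expanding the square gives
\begin{equation}\label{refl}
|S^{-1/2}(x-Ry)|^2=|S^{-1/2}(x-y)|^2+4x_ny_n/S^{nn}.
\end{equation}
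For $\eta\in\{\varphi,\theta\}$ set
\[
\eta_{S,r}(z)=\frac{\eta(S^{-1/2}z/r)}{r^n\sqrt{\det S}},\qquad
K^\eta_{S,r}(x,y)=\eta_{S,r}(x-y)-\eta_{S,r}(x-Ry).
\]
The function $\eta_{S,r}$ is supported in $B(0,r)$. By \eqref{refl}, $K^\eta_{S,r}(x,y)=0$ if $x$ or $y$ lies on $T$. Also, for $x,y\in\overline H$ both of its terms are supported in $\{|x-y|<r\}$, and the second is supported in $\{x_n+y_n<r\}$. Finally, put
\[
M_{S,r}w(x)=\int_HK^\varphi_{S,r}(x,y)\,w(y)\,dy .
\]
Derivatives of $M_{S,r}w$ are always taken with $S$ held fixed. Theorem~\ref{thm-d} uses only the case $k=1$ of the next lemma.

\begin{lemma}\label{lem-mv}
Let $k\in\{0,1,2\}$, $S,S'\in\bS$, $x\in\overline H$, and $B=B^+(x,r)$. Let $w\in W^{k,\infty}(B)$, with $w=0$ on $T(x,r)$ if $k\ge1$. The following hold with constants depending only on $n,\lambda,\Lambda$.
\begin{enumerate}
\item[(a)] We have $|D^kM_{S,r}w(x)|\lesssim\fint_B|D^kw|$ and
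\[
|D^kM_{S,r}w(x)-D^kM_{S',r}w(x)|\lesssim|S-S'|\fint_B|D^kw| .
\]
\item[(b)] If $r<x_n$, then $D^kM_{S,r}w(x)=(\varphi_{S,r}*D^kw)(x)$. At a Lebesgue point of $D^kw$, this tends to $D^kw(x)$ as $r\to0$, uniformly in $S$.
\item[(c)] The smooth function $v=r^2D_x^kK^\theta_{S,r}(x,\cdot)$ on $\overline H$ vanishes on $T$ and outside a compact subset of $B(x,r)$. It satisfies $|D^lv|\lesssim r^{2-n-k-l}$ for $l\le2$, and
\[
D^kM_{S,r/2}w(x)-D^kM_{S,r}w(x)=\int_Bw\,S^{ij}D_{ij}v .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $M_{S,r}w=\varphi_{S,r}*\tilde w$, where $\tilde w=w$ above $T$ and $\tilde w=-w\circ R$ below $T$. The function $\tilde w$ is in $W^{k,\infty}$ near the support of $\varphi_{S,r}(x-\cdot)$. Indeed, for $k\ge1$ both of its traces on $T$ vanish. For $k=2$ the traces of its gradient agree as well, since $Dw$ is parallel to $e_n$ on $T$ and $R^{\mathsf T}e_n=-e_n$. Thus
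\[
D^kM_{S,r}w(x)=\int_B\Big[\varphi_{S,r}(x-y)\,I-\varphi_{S,r}(x-Ry)\,(R^{\mathsf T})^{\otimes k}\Big]D^kw(y)\,dy .
\]
The bracket is $O(r^{-n})$. So is its derivative in $S$, because $|\partial_S(R_Sy)|\lesssim y_n<r$ on the support of the second term. This proves (a). If $r<x_n$, the second term is absent, and (b) follows from $\int\varphi_{S,r}=1$.

By \eqref{theta}, $\varphi_{S,r/2}-\varphi_{S,r}=r^2S^{ij}D_{ij}\theta_{S,r}$. Since $RSR^{\mathsf T}=S$, it follows that
\[
K^\varphi_{S,r/2}-K^\varphi_{S,r}=r^2S^{ij}D_{y_iy_j}K^\theta_{S,r}.
\]
Differentiate $k$ times in $x$ and integrate against $w$ to get the identity in (c). The properties of $v$ are read off from the definition of $K^\theta_{S,r}$.
\end{proof}

The last lemma is a standard absorption argument. Given $\rho\in\{2,3\}$, call $(x,r)$ \emph{admissible} if $x\in\overline H$ and $0<r\le\min(1,\rho-|x-x_0|)$.

\begin{lemma}\label{lem-abs}
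Let $0\le V\in L^\infty(U_\rho)$, and let $\sigma(r)\to0$ as $r\to0$. Suppose that
\[
V(x)\le\beta r^{-n}+\sigma(r)\|V\|_{L^\infty(B^+(x,r))}
\]
for a.e.\ $x\in U_\rho$ and all $r$ with $(x,r)$ admissible. Then $\|V\|_{L^\infty(U_{\rho-1})}\le C(n,\sigma)\beta$.
\end{lemma}

\begin{proof}
Let $\delta(x)=\rho-|x-x_0|$ and $Q=\|\delta^nV\|_{L^\infty(U_\rho)}$. Choose $0<\kappa\le1/3$ so that $\sigma\le2^{-n-1}$ on $(0,3\kappa]$, and take $r=\kappa\delta(x)$. Since $\delta\ge\delta(x)/2$ on $B(x,r)$, we get $Q\le\beta\kappa^{-n}+Q/2$. It remains to note that $\delta\ge1$ on $U_{\rho-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-d}}\label{sec-d}

It suffices to work near one point of $\overline\Omega$. At a boundary point, use the change of variables $\Phi(x)=(x',x_n-\gamma(x'))$, whose Jacobian matrix $J$ has determinant one. It replaces $\bA,\vec b,\vec c,\vec g$ by $J\bA J^{\mathsf T},J\vec b,J\vec c,J\vec g$, and all functions are composed with $\Phi^{-1}$. Since $J$ is Dini continuous, Lemma~\ref{lem-dmo} shows that the hypotheses persist, with new $\lambda,\Lambda$. After a dilation and a translation, we may assume in both cases that the point is $x_0$, that the equation holds in $U_6$, and that $u=0$ on $T_6$.

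We first treat Lipschitz solutions. Put
\[
\omega(r)=\omega_{\bA}(r)+\omega_{\vec b}(r)+\omega_{\vec g}(r)+r^{1-n/q},\qquad
\sigma(r)=\int_0^{2r}\frac{\omega(t)}t\,dt .
\]

\begin{proposition}\label{prop-d}
Let $\rho\in\{2,3\}$, and let $u\in W^{1,\infty}(U_\rho)$ be a weak solution of $Lu=\dv\vec g+f$ that vanishes on $T_\rho$. Then $u\in C^1(\overline U_{\rho-1})$ and
\[
\|u\|_{C^1(\overline U_{\rho-1})}\le C\big(1+\|u\|_{W^{1,1}(U_\rho)}\big).
\]
Here $C$ depends only on $n,\lambda,\Lambda,q$ and on upper bounds for $\omega$, $\|\vec b\|_{L^\infty}$, and the $L^q$ norms of $\vec c,d,f$.
\end{proposition}

\begin{proof}
Let $(x,r)$ be admissible. Write $B=B^+(x,r)$, and let bars denote averages over $B$. Put $V=1+|u|+|Du|$ and $N=\|V\|_{L^\infty(B)}$. Let $S_r=S_r(x)\in\bS$ be the symmetric part of $\bar\bA$, and define
\[
m_r(x)=DM_{S_r,r}u(x).
\]
For fixed $r$ this is continuous in $x$. We claim that
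\begin{equation}\label{key}
|m_{r/2}(x)-m_r(x)|\lesssim N\omega(r).
\end{equation}

We have $|S_{r/2}-S_r|\lesssim\omega_{\bA}(r)$. By Lemma~\ref{lem-mv}(a), replacing $S_{r/2}$ by $S_r$ in $m_{r/2}$ therefore costs $O(N\omega(r))$. By Lemma~\ref{lem-mv}(c), each component of the remaining difference has the form $\int_Bu\,\bar a^{ij}D_{ij}v$, where $|v|\lesssim r^{1-n}$ and $|Dv|\lesssim r^{-n}$. Since $v=0$ on $\partial B$, it is a test function for the equation, and $\int_BDv=0$. We integrate by parts, using $u=0$ on $T_\rho$, and then apply the equation. With $\vec F=\vec bu-\vec g$, this gives
\begin{align*}
\int_Bu\,\bar a^{ij}D_{ij}v&=-\int_B\bar\bA Du\cdot Dv\\
&=\int_B\big[(\bA-\bar\bA)Du+\vec F-\bar{\vec F}\big]\cdot Dv-\int_B(\vec c\cdot Du+du-f)\,v .
\end{align*}
By \eqref{prod}, the first integral on the last line is $O\big(N(\omega_{\bA}(r)+\omega_{\vec b}(r)+\omega_{\vec g}(r)+r)\big)$. By H\"older's inequality, the second is $O(Nr^{1-n/q})$. This proves \eqref{key}.

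By \eqref{key} and Lemma~\ref{lem-dmo}, the continuous functions $m_{2^{-j}}$ converge uniformly on $\overline U_{\rho-1}$. By Lemma~\ref{lem-mv}(b), their limit is $Du$ a.e. Hence $u\in C^1(\overline U_{\rho-1})$.

For the estimate, sum \eqref{key} over the radii $2^{-j}r$. At every Lebesgue point $x\in U_\rho$ of $Du$ we get
\begin{equation}\label{sum}
|Du(x)-m_r(x)|\lesssim N\sigma(r).
\end{equation}
Also $|m_r(x)|\lesssim\fint_BV$ by Lemma~\ref{lem-mv}(a), and $1+|u(x)|\le\fint_BV+rN$. Therefore
\[
V(x)\lesssim r^{-n}\|V\|_{L^1(U_\rho)}+\sigma(r)\|V\|_{L^\infty(B)},
\]
and Lemma~\ref{lem-abs} applies.
\end{proof}

It remains to show that the solution in Theorem~\ref{thm-d} is Lipschitz. Since $W^{1,2}(G)\subset L^{2q/(q-2)}(G)$, the lower order part of $L$ maps $W^{1,2}(G)$ to $W^{-1,2}(G)$ with norm
\[
\lesssim\|\vec b\|_{L^q(G)}+\|\vec c\|_{L^q(G)}+\|d\|_{L^q(G)} .
\]
If the dilation above is applied to a neighborhood of size $\tau$, these norms are $O(\tau^{1-n/q})$, and $\bA\to\bA(x_0)$ uniformly as $\tau\to0$. By (F1) for the constant matrix $\bA(x_0)$ and the Neumann series, we may fix $\tau$ so that $L:W^{1,2}_0(G)\to W^{-1,2}(G)$ is invertible.

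Take $0\le\mu\in C_c^\infty(B^+(0,1))$ with $\int\mu=1$. For $0<\eps<1$, replace each coefficient and datum $h$ by
\[
h_\eps(x)=\int h(x+\eps z)\mu(z)\,dz,\qquad h_\eps\in C^\infty(\overline U_5).
\]
This preserves \eqref{ell} and the $L^q$ and $L^\infty$ bounds. For $h\in\mathrm{DMO}(U_6)$, applying \eqref{osc} to the translates of $h$ gives $\omega_{h_\eps}\lesssim\omega_h$, where $\omega_{h_\eps}$ is computed in $U_5$. Moreover $h_\eps\to h$ uniformly if $h\in\mathrm{DMO}$, and in $L^q$ if $h\in L^q$.

The resulting operators $L_\eps$ thus converge to $L$ in norm. For small $\eps$ they have uniformly bounded inverses $L_\eps^{-1}:W^{-1,2}(G)\to W^{1,2}_0(G)$, and so
\[
u_\eps:=u+L_\eps^{-1}(\dv\vec g_\eps+f_\eps-L_\eps u)\longrightarrow u\quad\text{in }W^{1,2}(G).
\]
We have $L_\eps u_\eps=\dv\vec g_\eps+f_\eps$ and $u_\eps=0$ on $T_4$, so $u_\eps\in C^\infty(\overline U_3)$ by (F2). Proposition~\ref{prop-d} with $\rho=3$ bounds $u_\eps$ in $C^1(\overline U_2)$ independently of $\eps$. Hence $u\in W^{1,\infty}(U_2)$. The proposition with $\rho=2$, applied to $u$ itself, now gives $u\in C^1(\overline U_1)$. Since $\Phi$ is a $C^1$ diffeomorphism, Theorem~\ref{thm-d} follows. \qed

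\begin{remark}\label{rmk-mod}
The proof yields a modulus of continuity. Let $x,y\in U_1$, $0<\delta=|x-y|\le1/4$, and $N=\|V\|_{L^\infty(U_2)}$. Then
\[
|Du(x)-Du(y)|\lesssim N\int_0^{8\delta}\frac{\omega(t)}t\,dt+N\delta\int_\delta^2\frac{\omega(t)}{t^2}\,dt .
\]
To see this, let $Q_t=DM_{S_t(x),t}u$ for dyadic $t\le1/2$, with the matrix frozen at $x$. One more derivative on the kernels in Lemma~\ref{lem-mv} costs a factor $t^{-1}$. The proof of \eqref{key}, carried out inside $B^+(x,2t)$, therefore gives $|D(Q_{t/2}-Q_t)|\lesssim N\omega(2t)/t$ on $B^+(x,t)$. Likewise $|DQ_{1/2}|\lesssim N$ on $B^+(x,1/2)$. Take the dyadic $r\in(\delta,2\delta]$. Summing in $t$ bounds $|Q_r(x)-Q_r(y)|$ by the second term above. Finally, $Q_r(x)=m_r(x)$, and $|Q_r(y)-m_r(y)|\lesssim N\omega(2r)$ by Lemma~\ref{lem-mv}(a). Now use \eqref{sum} at $x$ and $y$.
\end{remark}

\subsection{Proof of Theorem \ref{thm-nd}}\label{sec-nd}

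We localize to $U_6$ as before. Flattening now replaces $\bA$ by $J\bA J^{\mathsf T}$ and $\vec b$ by $J\vec b+a^{ij}D_{ij}\Phi$, and both remain in $\mathrm{DMO}$. Let $\omega(r)=\omega_{\bA}(r)+\omega_{\vec b}(r)+\omega_c(r)+\omega_g(r)+r$.

\begin{proposition}\label{prop-nd}
Let $\rho\in\{2,3\}$, and let $u\in W^{2,\infty}(U_\rho)$ solve $\cL u=g$ and vanish on $T_\rho$. Then $u\in C^2(\overline U_{\rho-1})$, with norm at most $C(1+\|u\|_{W^{2,1}(U_\rho)})$. Here $C$ depends only on $n,\lambda,\Lambda$ and on upper bounds for $\omega$ and the $L^\infty$ norms of $\vec b,c,g$.
\end{proposition}

\begin{proof}
Keep the notation $B$, $N$, $S_r=\bar\bA$, now with $V=1+|u|+|Du|+|D^2u|$. The function $h=g-\vec b\cdot Du-cu$ satisfies $|h|\lesssim V$, and $\fint_B|h-\bar h|\lesssim N\omega(r)$ by \eqref{prod}. We remove its mean before reflecting. Put $P(y)=y_n^2/2$, $p_r=\bar h/\bar a^{nn}$, and
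\[
m_r(x)=D^2M_{S_r,r}(u-p_rP)(x)+p_rD^2P ,
\]
where $p_r$, like $S_r$, is held fixed in the differentiation. Then $m_r$ is continuous in $x$. By Lemma~\ref{lem-mv}(a),(b), $|m_r(x)|\lesssim\fint_BV$, and $m_r(x)=(\varphi_{S_r,r}*D^2u)(x)$ for $r<x_n$.

We have $|p_r|\lesssim N$ and $|p_{r/2}-p_r|\lesssim N\omega(r)$. By Lemma~\ref{lem-mv}(a), replacing $(S_{r/2},p_{r/2})$ by $(S_r,p_r)$ in $m_{r/2}$ costs $O(N\omega(r))$. By Lemma~\ref{lem-mv}(c) and two integrations by parts, the remaining difference is
\[
\int_B(u-p_rP)\,\bar a^{ij}D_{ij}v=\int_B\big[(\bar a^{ij}-a^{ij})D_{ij}u+h-\bar h\big]v ,
\]
where $|v|\lesssim r^{-n}$. There are no boundary terms, since $u-p_rP$ and $v$ both vanish on $T_\rho$. Thus \eqref{key} holds. The last two paragraphs of the proof of Proposition~\ref{prop-d} now apply with $D^2u$ in place of $Du$, using $1+|u(x)|+|Du(x)|\le\fint_BV+2rN$.
\end{proof}

By (F1), we may choose the dilation so that $\cL:X\to L^2(G)$ is invertible. The mollified operators $\cL_\eps:W^{2,2}(G)\to L^2(G)$ converge to $\cL$ in norm. Hence
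\[
u_\eps:=u+\cL_\eps^{-1}(g_\eps-\cL_\eps u)\longrightarrow u\quad\text{in }W^{2,2}(G).
\]
The equation $\cL_\eps u_\eps=g_\eps$ can be written in divergence form with smooth coefficients, so $u_\eps\in C^\infty(\overline U_3)$ by (F2). Apply Proposition~\ref{prop-nd} first to $u_\eps$ with $\rho=3$, and then to $u$ with $\rho=2$. We obtain $u\in C^2(\overline U_1)$. \qed

\subsection{Proof of Theorem \ref{thm-adj}}

Decreasing $q$ or $s$, we may assume $s=q/2$. Localize as in Section~\ref{sec-nd}. Since $D^2\Phi$ is bounded, the new $\vec b$ is in $L^q$, and \eqref{adj} becomes
\begin{equation}\label{adj-loc}
\int_Gu\,\cL v=\ell(v):=\int_G(g^{ij}D_{ij}v+\vec h\cdot Dv+fv)-\int_{T_4}\chi D_nv
\end{equation}
for all $v\in X$ supported in $B(x_0,4)$. Here $\mathbf g$ has been replaced by $J\mathbf gJ^{\mathsf T}$, the bounded field $\vec h$ comes from $g^{ij}D_{ij}\Phi$, and $\chi=a^{nn}\psi$ is continuous. Let $\omega(r)=\omega_{\bA}(r)+\omega_{\mathbf g}(r)+r^{1-n/q}$, and define $\sigma$ as before. For such $v$ and any smooth matrix function $(Q^{ij})$, integration by parts gives
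\begin{equation}\label{green}
\int_GQ^{ij}D_{ij}v=\int_Gv\,D_{ij}Q^{ij}-\int_{T_4}Q^{nn}D_nv .
\end{equation}

\begin{proposition}\label{prop-adj}
Let $\rho\in\{2,3\}$, and let $u\in L^2(G)\cap L^\infty(U_\rho)$ satisfy \eqref{adj-loc}. Then $u\in C(\overline U_{\rho-1})$, with norm at most $C(1+\|u\|_{L^1(U_\rho)})$. Here $C$ depends only on $n,\lambda,\Lambda,q$ and on upper bounds for $\omega$, $\|\vec b\|_{L^q}$, the $L^{q/2}$ norms of $c,f$, and the $L^\infty$ norms of $\mathbf g,\vec h,\chi$.
\end{proposition}

\begin{proof}
Keep the notation $B$, $N$, $S_r=\bar\bA$, with $V=1+|u|$. For a constant $p$, put $m_r(x)=p+M_{S_r,r}(u-p)(x)$, which is continuous in $x$. Let $v$ be given by Lemma~\ref{lem-mv}(c) with $k=0$ and $S=S_r$. By \eqref{adj-loc} and \eqref{green},
\begin{align*}
\int_B(u-p)\,\bar a^{ij}D_{ij}v
&=\int_B\big[(\bar a^{ij}-a^{ij})u+g^{ij}-\bar g^{ij}\big]D_{ij}v\\
&\quad+\int_B\big[(\vec h-u\vec b)\cdot Dv+(f-cu)v\big]
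+\int_{T(x,r)}(p\bar a^{nn}-\bar g^{nn}-\chi)D_nv .
\end{align*}
The two volume integrals on the right are $O(N\omega(r))$. The boundary integral is absent unless $x_n<r$. Since $K^\theta_{S,r}(x,y)=0$ when $x_n=0$, the mean value theorem in $x_n$ gives $|Dv|\lesssim x_nr^{-n}$. The boundary integral is therefore $O(E(x,r)\,x_n/r)$, where
\[
E(x,r)=\sup\big\{|pa^{nn}(y)-g^{nn}(y)-\chi(z)|:\ y\in B^+(x,r),\ z\in T(x,r)\big\},
\]
and $E(x,r)=0$ if $T(x,r)$ is empty. The sum of $x_n/t$ over the radii $t=2^{-j}r>x_n$ is at most $2$. Changing $S_{r/2}$ to $S_r$ costs $O((N+|p|)\omega(r))$. Summing over scales, we get for a.e.\ $x$
\begin{equation}\label{sum-adj}
|u(x)-m_r(x)|\lesssim(N+|p|)\sigma(r)+E(x,r).
\end{equation}

Take $p=0$. Then $E\lesssim1$, and Lemma~\ref{lem-abs} gives the bound on $u$. Since $E(x,r)=0$ for $r<x_n$, \eqref{sum-adj} also shows that $u$ is continuous in the open set $U_\rho$.

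For $z\in T_\rho$, take instead $p=(g^{nn}(z)+\chi(z))/a^{nn}(z)$. Since $m_r(z)=p$, for small $r$ we have
\[
\limsup_{x\to z}|u(x)-p|\lesssim(\|V\|_{L^\infty(U_\rho)}+|p|)\sigma(r)+E(z,2r).
\]
The right side tends to zero with $r$. Thus $u$ has a limit at each point of $T_\rho$, and so it extends continuously to $U_\rho\cup T_\rho$.
\end{proof}

By Sobolev's inequality, the lower order part of $\cL$ maps $X$ to $L^2(G)$ with norm $\lesssim\|\vec b\|_{L^q}+\|c\|_{L^t}$, where $t=\max(2,q/2)>n/2$. We may again choose the dilation so that $\cL:X\to L^2(G)$ is invertible. Then so is its adjoint $\cL^*:L^2(G)\to X^*$. Mollify the coefficients and data as before, mollifying $\chi$ along $T$. Then $\cL_\eps\to\cL$ in norm and $\ell_\eps\to\ell$ in $X^*$. Hence
\[
u_\eps:=(\cL_\eps^*)^{-1}(\cL^*u+\ell_\eps-\ell)\longrightarrow u\quad\text{in }L^2(G),
\]
and $u_\eps$ satisfies \eqref{adj-loc} with the mollified coefficients and data.

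To see that $u_\eps$ is smooth, put $w=u_\eps-(g_\eps^{nn}+\chi_\eps(x'))/a_\eps^{nn}$, with $\chi_\eps=0$ in the interior case. By \eqref{green} the boundary terms cancel, so there is $F\in C^\infty(\overline G)$ with $\int w\,\cL_\eps v=\int Fv$ for all $v\in X$ supported in $B(x_0,4)$. Testing with $\zeta v$, where $\zeta\in C_c^\infty(B(x_0,4))$, gives
\[
\Big|\int_G\zeta w\,\dv(\bA_\eps Dv)\Big|\le C\|v\|_{W^{1,2}(G)}\qquad\text{for all }v\in X,
\]
with $C$ independent of $v$. By (F1), $|\int\zeta w\phi|\le C'\|\phi\|_{W^{-1,2}(G)}$ for all $\phi\in L^2(G)$, which means that $\zeta w\in W^{1,2}_0(G)$. Now (F2) applies to $w$, and $u_\eps\in C^\infty(\overline U_3)$.

Apply Proposition~\ref{prop-adj} first to $u_\eps$ with $\rho=3$, and then to $u$ with $\rho=2$. We obtain $u\in C(\overline U_1)$. \qed

\begin{thebibliography}{9}

\bibitem{DEK} H. Dong, L. Escauriaza, and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators: part II}, Math. Ann. \textbf{370} (2018), 447--489.

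\bibitem{DK} H. Dong and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations \textbf{42} (2017), 417--435.

\bibitem{DKL} H. Dong, S. Kim, and S. Lee, \emph{Direct proofs of Harnack inequalities for elliptic and parabolic equations in double divergence form}, arXiv:2612.16117.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Li} Y. Y. Li, \emph{On the $C^1$ regularity of solutions to divergence form elliptic systems with Dini-continuous coefficients}, Chinese Ann. Math. Ser. B \textbf{38} (2017), 489--496.

\bibitem{Ng} L. Nguyen, \emph{Mean oscillation gradient estimates for elliptic systems in divergence form with VMO coefficients}, arXiv:2204.12958.

\bibitem{Sp} S. Spanne, \emph{Some function spaces defined using the mean oscillation over cubes}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{19} (1965), 593--608.

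\bibitem{Tr} N. S. Trudinger, \emph{A new approach to the Schauder estimates for linear elliptic equations}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{14} (1986), 52--59.

\end{thebibliography}

\end{document}
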